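\documentclass[journal]{IEEEtran}
\usepackage{amssymb,amsmath,mathrsfs,amsthm}
\newcommand{\lra}{\longrightarrow}
\newcommand{\rl}{\rightleftharpoons}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sP}{\mathscr P}
\newcommand{\sG}{\mathscr G}
\newcommand{\sL}{\mathscr L}
\newcommand{\done}{\hspace*{\fill}$\blacksquare$}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{The Enzymatic Networks That Are Stable for All Monotone Kinetics: A Converse Theorem for Piecewise Linear in Rates Lyapunov Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Piecewise Linear in Rates (PWLR) Lyapunov function certifies the stability of a reaction network for all monotone kinetics, but its absence does not by itself imply instability. We prove a converse theorem for enzymatic networks, that is, networks assembled from Michaelis--Menten steps with arbitrary cascades and arbitrary sharing of enzymes. Apart from one exceptional motif with five species, three properties are equivalent: global stability for all monotone kinetics, existence of a PWLR Lyapunov function, and the condition that every enzyme takes part in exactly one binding reaction. The exceptional motif is globally stable and has no PWLR Lyapunov function. When no enzyme reverses one of its own steps, we also determine the networks whose Jacobians are Hurwitz for all kinetics. They form a strictly larger class, so the converse cannot be proved by linearization, and part of the proof is a construction of periodic orbits. The obstructions that we find persist in any network that contains them.
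\end{abstract}

\section{Introduction}

The theory of Chemical Reaction Networks (CRNs) tries to read the dynamics of a chemical system from its list of reactions. For Mass-Action kinetics, the program begun in \cite{horn72,feinberg87} has recently produced a proof of boundedness and persistence for all weakly reversible networks \cite{openai26}. The networks of cell signaling, however, are seldom weakly reversible, and their rate laws are seldom known. One therefore asks which networks are globally stable for \emph{every} monotone kinetics.

Several sufficient conditions are available. They come from compartmental systems \cite{maeda78}, from monotone systems \cite{angeli08,angeli10}, and from the Piecewise Linear in Rates (PWLR) Lyapunov functions of Al-Radhawi and Angeli \cite{radhawi16} and the related polyhedral functions of Blanchini and Giordano \cite{blanchini14}. The Lyapunov approach has since been automated \cite{learn}, turned into graphical rules \cite{radhawi23}, and connected with contraction \cite{contraction}. Its known converse statements concern a relaxation in which the derivatives of the rates switch freely in time \cite{ldi,blanchini14}. A fixed kinetics cannot switch freely. So when the method fails, it is unclear whether the fault lies with the network or with the method.

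Consider, for instance, one kinase acting on two substrates, each with its own phosphatase:
\begin{equation}\label{e.intro}
\begin{aligned}
K+S_i &\rl C_i \lra K+P_i,\\
F_i+P_i &\rl D_i \lra F_i+S_i, \qquad i=1,2.
\end{aligned}
\end{equation}
This network has no PWLR Lyapunov function. Yet its Jacobian is Hurwitz on the stoichiometric subspace, at every positive state and for every monotone kinetics. It looks like a network on which the method is conservative. We will see that the method is right, because \eqref{e.intro} oscillates for some monotone kinetics.

In this work, we settle the question for all networks built from steps $E+S\rl C\to E+P$. These are the basic models of post-translational modification \cite{thomson09,conradi18}, and they include multisite phosphorylation, enzyme competition and signaling cascades. We give a necessary and sufficient graphical condition for global stability under all monotone kinetics. We then show that PWLR Lyapunov functions detect every stable network of this kind, with a single exception. A second classification identifies the networks that pass every local test.

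Some parts of this picture are known. The stability of networks whose enzymes are neither shared nor modified is covered by \cite{radhawi23}, and the double futile cycle with distinct enzymes is treated in \cite{radhawi16}. We include a short proof for completeness. Feliu and Wiuf \cite{feliu12} determined, for a list of small motifs, when enzyme sharing causes multistationarity. Local instability for general kinetics has been studied through submatrices of the stoichiometry matrix \cite{clarke80,vassena24,blokhuis25}, and Vassena \cite{vassena26} recently showed that the dual futile cycle admits Hopf bifurcation for general kinetics but not for Mass-Action. We borrow from these works the device of making most rates almost constant. Their tests are spectral, and so they cannot decide \eqref{e.intro}. The oscillations needed there are hidden ones, of the kind known from counterexamples to Kalman's conjecture \cite{leonov13}. The new content of this paper is the necessity of the graphical condition for the whole class, the determination of the exception, and the local classification.

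Section II fixes the setting, and Section III states the main results. Sections IV and V describe the two ways in which stability fails. Examples are in Section VI and conclusions in Section VII. All proofs are collected in the Appendix.

\paragraph*{Notation} We write $x\gg0$, and call $x$ positive, if all its entries are positive. The all-ones vector is $\mathbf 1$. For a matrix, $\ker$ and $\im$ are its kernel and image. For a complex number, $\re$ and $\im$ are its real and imaginary parts. A matrix is Metzler if its off-diagonal entries are nonnegative.

\section{Background on Reaction Networks}

\subsection{Ordinary Differential Equations Formulation}
We use the setting of \cite{radhawi16}. A network with $n$ species, $\nu$ reactions and stoichiometry matrix $\Gamma$ evolves in the nonnegative orthant by
\begin{equation}\label{e.ode}
\dot x=\Gamma R(x).
\end{equation}
The kinetics $R$ is \emph{admissible} if each rate $R_j\ge0$ satisfies:
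\begin{enumerate}
\item[\bf A1.] $R_j$ is continuously differentiable;
\item[\bf A2.] $R_j$ vanishes when one of its reactants is absent;
\item[\bf A3.] $R_j$ depends only on its reactants, and is nondecreasing in each;
\item[\bf A4.] its derivatives with respect to its reactants are positive at positive states.
\end{enumerate}
Two assumptions are made on the network:
\begin{enumerate}
\item[\bf AG1.] no species occurs on both sides of a reaction;
\item[\bf AG2.] $\ker\Gamma$ contains a positive vector.
\end{enumerate}
Solutions stay in their \emph{class}, the intersection of $x(0)+\im\Gamma$ with the orthant. A class is \emph{proper} if it contains a positive point.

\begin{definition}\label{d.classes}
A network belongs to
\begin{enumerate}
\item $\sG$ if, for every admissible $R$, each proper class contains an equilibrium that is globally asymptotically stable relative to that class;
\item $\sL$ if, for every admissible $R$ and every $x\gg0$, the restriction of $\Gamma\frac{\partial R}{\partial x}(x)$ to $\im\Gamma$ is Hurwitz;
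\item $\sP$ if it has a PWLR Lyapunov function $V(x)=\tilde V(R(x))$. This means that $\tilde V\ge0$ is continuous, piecewise linear and positively homogeneous, that it is invariant under translation by $\ker\Gamma$ and vanishes exactly there, and that $V$ is nonincreasing along solutions for every admissible $R$.
\end{enumerate}
\end{definition}

\subsection{Graphical Representation of Enzymatic Networks}
Take a finite set of \emph{free species}. A \emph{conversion} $e$ has an enzyme $E_e$, a source $S_e$ and a product $P_e$, all of them free species, with $S_e\ne P_e$ and $S_e\ne E_e$. It also has its own complex $C_e$, and it consists of the reactions
\begin{equation}\label{e.mm}
E_e+S_e \rl C_e \lra E_e+P_e .
\end{equation}
We call these binding, unbinding and release. The unbinding reaction may be omitted in any conversion.

A \emph{substrate} is a species that is the source or the product of a conversion. The \emph{conversion graph} has the substrates as vertices and one edge $S_e\to P_e$ for each conversion. Parallel edges are allowed. An enzyme may catalyze several conversions, and it may itself be a substrate.

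\begin{definition}
An \emph{enzymatic network} is a union of conversions in which every edge of the conversion graph lies on a directed cycle.
\end{definition}

The condition on cycles is exactly AG2, since the release fluxes of a vector in $\ker\Gamma$ form a circulation on the graph. Every component of the graph is thus strongly connected. Classes are compact, because the sum of the free species and twice the complexes is conserved.

\begin{definition}
An enzyme is \emph{dedicated} if it takes part in exactly one binding reaction, that is, if it catalyzes one conversion and is not a substrate. It is \emph{shared} if it catalyzes at least two conversions. A \emph{toggle} is a pair of opposite conversions with the same enzyme,
\begin{equation}\label{e.toggle}
\begin{aligned}
K+S&\rl C\lra K+P,\\
K+P&\rl D\lra K+S.
\end{aligned}
\end{equation}
It is \emph{isolated} if $K$, $S$ and $P$ occur in no other conversion.
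\end{definition}

\section{A Converse Lyapunov Theorem}

\subsection{Global Stability}
The following is our main result.

\begin{theorem}\label{t.global}
An enzymatic network belongs to $\sG$ if and only if each of its enzymes is dedicated or is the enzyme of an isolated toggle. When this condition fails, some admissible kinetics has a linearly unstable positive equilibrium or a nonconstant positive periodic solution.
\end{theorem}

\begin{theorem}\label{t.pwlr}
An enzymatic network belongs to $\sP$ if and only if each of its enzymes is dedicated. In that case $V=\sum_i|\dot x_i|$, summed over the substrates and the complexes, is a convex PWLR Lyapunov function.
\end{theorem}

Comparing the two conditions gives the converse theorem.

\begin{corollary}[Converse Theorem]\label{c.converse}
An enzymatic network without isolated toggles is globally stable for all admissible kinetics if and only if it has a PWLR Lyapunov function. The isolated toggle belongs to $\sG$ and not to $\sP$.
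\end{corollary}

\begin{remark}
The conditions are checked in one pass through the list of conversions. In particular, no search over partitions or coefficient matrices is needed for this class of networks.
\end{remark}

The negative half of Theorem \ref{t.global} applies to general networks as well.

\begin{corollary}\label{c.sub}
Let a network satisfy AG1 and AG2. Suppose that deleting some of its reactions, and erasing some species from the remaining ones, leaves an enzymatic network that is not in $\sG$. Then the original network is not in $\sG$.
\end{corollary}

\subsection{Local Stability}
The \emph{sharing graph} has the shared enzymes as vertices. Two of them are joined by one edge for each component of the conversion graph in which both catalyze a conversion. A double edge counts as a cycle.

\begin{theorem}\label{t.local}
An enzymatic network without toggles belongs to $\sL$ if and only if:
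\begin{enumerate}
\item[\bf L1.] no enzyme is a substrate;
\item[\bf L2.] whenever a shared enzyme catalyzes a conversion $S\to P$, all other conversions in that component go from $P$ to $S$;
\item[\bf L3.] the sharing graph is a forest.
\end{enumerate}
\end{theorem}

\begin{remark}
Among enzymatic networks without toggles we therefore have $\sP=\sG\subsetneq\sL$. The difference consists exactly of the networks that satisfy L1--L3 and have a shared enzyme. Each of them has a periodic orbit for some kinetics, although none has an unstable positive equilibrium for any kinetics.
\end{remark}

\section{Necessary Conditions from Linearization}

\subsection{Weak Kinetics}
We work with deviations $\xi$ from a large positive state, and we allow a rate to ignore some of its reactants.

\begin{definition}
A \emph{weak kinetics} is a $\mathscr C^1$ map $\rho$ from an open box in $\mathbb R^n$ to $\mathbb R^\nu$ such that each $\rho_j$ depends only on the reactants of reaction $j$ and is nondecreasing in each of them. Its values may have any sign. It is \emph{strict} if all these partial derivatives are positive.
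\end{definition}

Let $(\Lambda_1)_{ji}$ be $1$ if species $i$ is a reactant of reaction $j$, and $0$ otherwise. If $\rho$ is a weak kinetics and $\eta>0$, then $\rho(\xi)+\eta\Lambda_1\xi$ is strict. The next lemma holds for every network satisfying AG1 and AG2.

\begin{lemma}\label{l.real}
Let $\rho$ be strict and let $Z$ be a compact subset of its domain. There are an admissible $R$ and a vector $\bar x$ such that $\bar x+\xi\gg0$ and $\Gamma R(\bar x+\xi)=\Gamma\rho(\xi)$ for all $\xi$ near $Z$.
\end{lemma}

Suppose that $\rho(\xi)=\Lambda\xi$ is a linear weak kinetics and that $\Gamma\Lambda$ has an eigenvalue with positive real part. The same is then true of $\Gamma(\Lambda+\eta\Lambda_1)$ for small $\eta>0$, and the eigenvector lies in the complexification of $\im\Gamma$. By Lemma \ref{l.real}, some admissible kinetics has a linearly unstable positive equilibrium. The network is then in neither $\sG$ nor $\sL$.

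\subsection{Unstable Patterns}
\begin{proposition}\label{p.unstable}
An enzymatic network has a linearly unstable positive equilibrium, for some admissible kinetics, in each of these cases:
\begin{enumerate}
\item[\bf U1.] some enzyme is a substrate;
\item[\bf U2.] some enzyme catalyzes two conversions that lie in the same component and do not form a toggle;
\item[\bf U3.] the enzyme of a toggle catalyzes a third conversion.
\end{enumerate}
\end{proposition}

\section{Construction of Periodic Orbits}
Two situations escape Proposition \ref{p.unstable}: an enzyme shared between different components, and a toggle inside a larger component. By Theorem \ref{t.local}, linearization cannot exclude the first of these in general.

\begin{proposition}\label{p.periodic}
Suppose that none of U1--U3 holds, and that some enzyme is neither dedicated nor the enzyme of an isolated toggle. Then some admissible kinetics has a nonconstant positive periodic solution.
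\end{proposition}

The construction has a mechanical reading. Let $K$ catalyze two conversions. If the first is very fast, it draws from $K$ a flux that behaves like the second derivative of $K$, so it acts as a mass. If the second releases its complex at an almost constant rate, it acts as a spring. Together they form an oscillator that is conservative in a limit. A third path in the conversion graph can then supply energy at finite amplitude, even when it removes energy near the equilibrium.

\subsection{Perturbation of a Conservative Oscillator}
The first tool is a standard averaging argument \cite{gh}. Let $\kappa$ be smooth with $\kappa(0)=0$ and $\kappa'>0$, let $A$ be Hurwitz, and consider the smooth system
\begin{equation}\label{e.osc}
\begin{aligned}
\dot x&=-y+\varepsilon p_1,\qquad \dot y=\kappa(x)+\varepsilon p_2,\\
\dot w&=Aw+\psi(y)+\varepsilon p_3,
\end{aligned}
\end{equation}
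where $x,y$ are scalars and the $p_i$ depend on $(x,y,w,\varepsilon)$. For $\varepsilon=0$ the energy $\mathcal H=y^2/2+\int_0^x\kappa$ is conserved, and exactly one periodic orbit lies over each closed curve $\mathcal H=h>0$. Integrating along that orbit, with $\varepsilon=0$, set
\[
M(h)=\oint\big(\kappa(x)p_1+yp_2\big)\,dt .
\]

\begin{lemma}\label{l.avg}
If $M$ has a simple zero $h_1$, then for small $\varepsilon>0$ system \eqref{e.osc} has a hyperbolic periodic orbit near the one at level $h_1$. It is orbitally stable if $M'(h_1)<0$.
\end{lemma}

\subsection{From a Subsystem to the Whole Network}
The second tool holds for every network satisfying AG1 and AG2. It is in the spirit of the inheritance results of \cite{banaji18}. For a set $I$ of species, $\Gamma_I$ denotes the corresponding rows of $\Gamma$.

\begin{lemma}\label{l.lift}
Let $\rho$ be a weak kinetics that depends only on $\xi_I$. Suppose that $\Gamma_I\rho$ takes values in a subspace $W\subset\mathbb R^I$, and that the restriction of $\dot\xi_I=\Gamma_I\rho(\xi_I)$ to $W$ has a hyperbolic periodic orbit. Then some admissible kinetics has a nonconstant positive periodic solution.
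\end{lemma}

\section{Discussion and Examples}

\subsection{Relationship to Linear Differential Inclusions}
A PWLR Lyapunov function is a common Lyapunov function for a linear differential inclusion \cite{ldi}. In that inclusion each derivative $\partial R_j/\partial x_i$ is an arbitrary nonnegative function of time. The class $\sL$ lies at the opposite extreme, where these derivatives are frozen. Along a true solution they vary, but only as functions of the reactants. For enzymatic networks without isolated toggles, Corollary \ref{c.converse} shows that this limited variation already destroys stability whenever the inclusion has no such Lyapunov function. The isolated toggle shows that the same statement cannot hold for all networks.

\subsection{Illustrative Examples}
\begin{enumerate}
\item The double futile cycle with four distinct enzymes is the biochemical example of \cite{radhawi16}. It belongs to $\sP$ and to $\sG$. There are six ways to identify two of its enzymes, and each destroys both properties. Four of them produce U2. The other two produce a toggle that is not isolated, and hence a periodic orbit.

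\item Network \eqref{e.intro} satisfies L1--L3 and has a shared enzyme. It belongs to $\sL$, and to neither $\sP$ nor $\sG$. The same holds for one kinase with any number $N\ge2$ of substrates.

\item The isolated toggle \eqref{e.toggle} is globally stable for all admissible kinetics. Our proof shows that its flow contracts areas, a method brought to reaction networks in \cite{nonosc}.

\item In a signaling cascade, the product of one layer is the enzyme of the next, which is U1. Two layers with one site each already suffice. By Corollary \ref{c.sub}, a network satisfying AG1 and AG2 that contains such a cascade cannot be brought into $\sG$ by any feedback implemented through further reactions.
\end{enumerate}

\section{Conclusions}
We have determined which enzymatic networks are globally stable for all monotone kinetics. Except for the isolated toggle, they are exactly those with a PWLR Lyapunov function, while the Jacobian test accepts strictly more networks.

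The results have two limits. First, the classification concerns the mechanism \eqref{e.mm}. For networks with longer mechanisms or with spontaneous conversions we have only the necessary condition of Corollary \ref{c.sub}, and we do not characterize $\sG$ among all networks. Second, our counterexamples use the full freedom of monotone kinetics. We make no claim about Mass-Action, and in particular we leave open whether \eqref{e.intro} is globally stable for all Mass-Action constants.

\section*{Appendix: Proofs}
In weak kinetics, the name of a species also denotes its deviation. We write $a_e$ and $b_e$ for the components of $\rho$ that belong to the binding and the release of $e$. Components that are not specified are zero.

\paragraph*{Proof of Lemma \ref{l.real}}
For each $i$ choose a $\mathscr C^1$ function $h_i$ on $\mathbb R$ with $h_i'>0$. We require that it takes values in a compact part of the $i$th side of the box, and equals the identity near the $i$th projection of $Z$. Then $\rho\circ h$ is bounded, and its derivatives with respect to reactants are positive everywhere. By AG2 there is $v\in\ker\Gamma$ with $v+\rho\circ h\gg0$ everywhere. Choose $\bar x$ with $\bar x+\xi\gg\mathbf 1$ on $Z$, and set
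\[
R_j(x)=\big(v_j+\rho_j(h(x-\bar x))\big)\prod_{i}\big(1-\max(1-x_i,0)^2\big),
\]
where $i$ ranges over the reactants of reaction $j$. Then A1--A4 hold, and $R(\bar x+\xi)=v+\rho(\xi)$ near $Z$. \done

\paragraph*{Proof of Lemma \ref{l.avg}}
Use $(h,w)$ as coordinates on the section $y=0$, $x>0$. The return map has the form
\[
(h,w)\mapsto\big(h+\varepsilon m(h,w,\varepsilon),\,\Psi(h,w,\varepsilon)\big).
\]
The map $\Psi(h,\cdot,0)$ is affine with linear part $e^{A\tau(h)}$, where $\tau(h)$ is the period. Hence $\Psi=w$ has a smooth solution $w(h,\varepsilon)$, and $m(h,w(h,0),0)=M(h)$. The implicit function theorem gives a fixed point near $h_1$. One multiplier is $1+\varepsilon M'(h_1)+o(\varepsilon)$, and the others tend to the eigenvalues of $e^{A\tau(h_1)}$. \done

\paragraph*{Proof of Lemma \ref{l.lift}}
Write $\xi=(w,u_1,u_2)$, where $w\in W$, $u_1$ lies in a complement of $W$ in $\mathbb R^I$, and $u_2$ collects the species outside $I$. Put $\rho^\eta=\rho+\eta\Lambda_1\xi$, and consider
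\begin{equation}\label{e.forced}
\dot\xi=\Gamma\rho^\eta(\xi)-(0,c_1,c_2)
\end{equation}
with constant vectors $c_1,c_2$. For $\eta=0$ this reads
\[
\dot u_1=-c_1,\quad \dot w=f_0(w,u_1),\quad \dot u_2=f_2(w,u_1)-c_2 .
\]
We look for a solution of period $\tau$ with $u_1(0)=0$, $u_2(0)=0$, and $w(0)$ on a section transverse to the given orbit. For $\eta=0$ there is one: take $c_1=0$, the given orbit, and $c_2$ equal to the mean of $f_2$.

Order the periodicity conditions as $u_1$, $w$, $u_2$, and the unknowns as $c_1$, $(w(0),\tau)$, $c_2$. The derivative of the conditions is then block triangular. Its first and last diagonal blocks are $-\tau$ times the identity, and the middle one is invertible by hyperbolicity. So \eqref{e.forced} has a nonconstant periodic solution for small $\eta>0$ and suitable $c_1,c_2$.

Let $\bar\rho$ be the mean of $\rho^\eta$ along this solution. Averaging \eqref{e.forced} gives $\Gamma\bar\rho=(0,c_1,c_2)$. The solution therefore satisfies $\dot\xi=\Gamma(\rho^\eta(\xi)-\bar\rho)$. Since $\rho^\eta-\bar\rho$ is strict, Lemma \ref{l.real} applies. \done

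\paragraph*{Proof of Proposition \ref{p.unstable}}
We use linear weak kinetics in which $a_e$ is a nonnegative combination of $E_e$ and $S_e$, and $b_e=\beta_eC_e$. A free species is \emph{sensed} if it occurs in some $a_e$.

For a mode $e^{zt}$ with $\re z>0$ we have $C_e=a_e/(z+\beta_e)$. Put $L_e=\beta_e/(z+\beta_e)$. The conversion removes $a_e$ from $S_e$, adds $L_ea_e$ to $P_e$, and removes $(1-L_e)a_e$ from $E_e$. The number $z$ is an eigenvalue as soon as the balance equations of the sensed species have a nonzero solution.

We call $e$ \emph{absorbing} if $\beta_e=0$, \emph{slow} if $\beta_e=1$, and \emph{fast} in the limit $\beta_e\to\infty$. A fast conversion has $L_e=1$, so it does not affect its enzyme. To \emph{open} a conversion $f$ means to set $a_f=S_f$.

Each limit below is locally uniform for $\re z>0$, and the limiting characteristic function is not identically zero. By Hurwitz's theorem, a zero of the limit with $\re z>0$ gives such a zero for finite parameters. We also use that, for large $p>0$, the equation $z(z+1)^k=p$ has a positive root, and $z(z+1)^k=-p$ has a root with $\re z>0$ if $k\ge2$.

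\emph{Step 1: U1 within one component.} Let $K$ catalyze $e:S\to P$ and lie in the same component as $S$. Make $e$ fast with $a_e=pK$. Take a shortest path from the set $\{S,P\}$ to $K$, say of length $l$. It contains only one of $S,P$, so it does not use $e$. Open its conversions and make them fast.

If the path starts at $P$, the characteristic equation is $z(z+1)^l=p$. This includes the case $K=P$, where $l=0$. If it starts at $S$, then $l\ge1$ and the equation is $z(z+1)^l=-p$, which suffices for $l\ge2$.

It remains to treat a path consisting of one conversion $f:S\to K$. If $E_f=K$, apply the case $l=0$ to $f$ in place of $e$. Otherwise $E_f$ is not sensed. We then make $f$ slow and obtain $z(z+1)^2=-p$.

\emph{Step 2: Two building blocks.} Let $X$ lie on a simple cycle of $l\ge2$ conversions. Make them all slow, give the one leaving $X$ the binding flux $\sigma X$, and open the others. The cycle draws from $X$ the net flux $\sigma Y_1(z)X$, where
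\[
Y_1(z)=1-(z+1)^{-k},\qquad k=2l-1\ge3 .
\]
We call this a \emph{cycle load}.

Next let $K$ catalyze $e:S\to P$, and set
\[
a_e=m\sigma\beta^2K+\beta S,\qquad \beta_e=\beta .
\]
Suppose that a fraction $G(z)$ of the released flux returns to $S$, where $|G|<1$. Suppose also that $S$ receives a further flux $\psi(z)K$ that does not depend on $\beta$. Then $zS=-(1-GL_e)a_e+\psi K$, and the flux drawn from $K$ is
\[
(1-L_e)a_e=\frac{z}{z+\beta}\,
\frac{m\sigma\beta^2z+\beta\psi}{z+\beta(1-GL_e)}\,K .
\]
As $\beta\to\infty$ this tends to $m\sigma z^2K/(1-G)$. We then call $e$ \emph{inertial}.

Suppose that the other conversions draw $\sigma Y(z)K$ from $K$. Its balance is $z+m\sigma z^2/(1-G)+\sigma Y=0$. Letting $\sigma\to\infty$ gives
\begin{equation}\label{e.spring}
mz^2+(1-G(z))Y(z)=0 .
\end{equation}

We claim that \eqref{e.spring} has a root with $\re z>0$, for some $m>0$, whenever $(1-G)Y$ is one of
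\[
Y_1\ (\text{any }k\ge3),\quad Y_2=1-\frac{z}{(z+1)^2},\quad Y_3=\frac{Y_1}{1+Y_1}.
\]
At $z=i\omega$ with $\omega>0$, each of these has positive real part. Their imaginary parts have the signs of $\sin(k\arctan\omega)$, $\omega-1$ and $\sin(k\arctan\omega)$, so each takes both signs. Hence there is a segment of the positive imaginary axis on which $-(1-G)Y/z^2$ has positive real part, and at whose ends its imaginary part has opposite signs. This remains true when the segment is moved slightly to the right. At some point of the moved segment the function therefore equals a number $m>0$, which proves the claim.

\emph{Step 3: U1 across components.} By Step 1 we may assume that no enzyme lies in the component of a conversion that it catalyzes. Let $K$ be a substrate that catalyzes $e:S\to P$. Make $e$ inertial with $G=0$, and attach a cycle load to $K$. The enzymes of that cycle lie outside the component of $K$, so the only one that can be sensed is $S$. This possibility is covered by the term $\psi K$. We obtain \eqref{e.spring} with $Y=Y_1$.

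\emph{Step 4: U2.} Assume that U1 does not hold. Let $K$ catalyze $e$ and $g$ in the same component. They do not form a toggle, so after exchanging them if necessary we have $P_e\ne S_g$. Make $e$ fast with $a_e=pK$. Open $g$ and make it absorbing.

Take a shortest path from $\{S_e,P_e\}$ to $S_g$, say of length $l$. It uses neither $e$ nor $g$. Open its conversions and make them fast. Then $zK=-S_g$. If the path starts at $S_e$, we obtain $z(z+1)^{l+1}=p$. If it starts at $P_e$, then $l\ge1$ and we obtain $z(z+1)^{l+1}=-p$.

\emph{Step 5: U3.} Assume that U1 and U2 do not hold. The third conversion cannot form a toggle with both members of the given toggle, so it lies in another component. Make it inertial with $G=0$. In the toggle, make one conversion slow with binding flux $\sigma K$. Open the other and make it absorbing. Together they draw from $K$ the flux
\[
\sigma\Big(\frac z{z+1}+\frac1{(z+1)^2}\Big)K=\sigma Y_2(z)K ,
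\]
and \eqref{e.spring} applies. \done

\paragraph*{Proof of Proposition \ref{p.periodic}}

\emph{Step 1: Choice of conversions.} No enzyme is a substrate. So the enzyme $K$ in the hypothesis catalyzes two conversions, $e:S\to P$ and $g$. There are two cases.

If $g$ lies in another component, put $\iota=0$. Since U2 and U3 fail, $e$ is the only conversion of $K$ in its component. Choose a simple path from $P$ to $S$.

If $e$ and $g$ form a toggle, put $\iota=1$. By the failure of U3, $K$ catalyzes nothing else. As the toggle is not isolated, another conversion leaves $S$ or $P$, and by symmetry we may assume that it leaves $P$. Continue it by a shortest path to $\{S,P\}$.

In both cases we have a path $P\to X_1\to\dots\to X_l$, with conversions $f_1,\dots,f_l$ that are not catalyzed by $K$. Its inner vertices are distinct and differ from $S$ and $P$. We say that it is of \emph{type I} if $X_l=S$. Otherwise it is of \emph{type II}, and then $X_l=P$, $l\ge2$ and $\iota=1$. Let $D_i$ be the complex of $f_i$, and let
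\[
w=(D_1,X_1,D_2,\dots,X_{l-1},D_l).
\]
The set $I$ consists of $K$, $S$, $P$, $C=C_e$ and the entries of $w$. The enzymes of the path lie outside $I$.

\emph{Step 2: Reduction to an oscillator.} For $\delta>0$ set
\begin{equation}\label{e.kin}
\begin{aligned}
a_e&=\delta^{-3}K+\delta^{-1}S, \qquad b_e=\kappa(C/\delta),\\
a_g&=\delta\,\Phi(K/\delta^2,P).
\end{aligned}
\end{equation}
The functions $\kappa$ and $\Phi$, and the fluxes along the path, are specified in Steps 3 and 4. They are smooth and independent of $\delta$. The path fluxes depend only on $P$ and $w$. The function $\Phi$ depends on $P$ only in type II, where $P$ is a reactant of the binding of $g$.

The quantity $S+C+P+\mathbf 1^Tw-\iota(K+C)$ is conserved. Let $W$ be the subspace on which it vanishes. On $W$ we use the coordinates $w$ and
\[
k=K/\delta^2,\qquad x=(K+C)/\delta,\qquad y=-(S+C).
\]
Thus $C=\delta(x-\delta k)$ and $P=y+\iota\delta x-\mathbf 1^Tw$. Let $r=b_{f_l}$ in type I and $r=0$ in type II. Then
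\begin{align*}
\dot x&=-\Phi(k,P),\qquad \dot y=\kappa(x-\delta k)-r,\\
\delta^3\dot k&=y-k+\delta\big(x-\delta k+\kappa(x-\delta k)-\delta\Phi(k,P)\big),
\end{align*}
together with the equations of the path for $w$.

Treat $\delta$ on the right-hand sides as a parameter and $\delta^3$ on the left as the singular parameter. The fast equation is linearly stable. By Fenichel's theorem \cite{fenichel79}, over any compact set of $(x,y,w)$ there is an exponentially attracting, locally invariant manifold that tends to $k=y$ in the $\mathscr C^1$ norm as $\delta\to0$. Hence every hyperbolic periodic orbit of
\begin{equation}\label{e.red}
\dot x=-\Phi(y,P),\quad \dot y=\kappa(x)-r,\quad P=y-\mathbf 1^Tw,
\end{equation}
together with the path equations, gives a hyperbolic periodic orbit in $W$ for small $\delta$. By Lemma \ref{l.lift}, it suffices to find such an orbit of \eqref{e.red}.

\emph{Step 3: Type I.} Take $\Phi(k,P)=k$ and
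\[
\kappa(x)=1-(1+2x)^{-1/2},\qquad \varphi(s)=s+\tfrac14s^2-s^4 .
\]
These have positive derivatives for $x>-1/2$ and $|s|<0.6$, respectively. Put $a_{f_1}=\varepsilon\varphi(P)$ and $b_{f_1}=\lambda D_1$. Let every later binding or release flux on the path be $\lambda^{-1}$ times its source or its complex.

After dividing $w$ by $\varepsilon$, system \eqref{e.red} has the form \eqref{e.osc} with $p_1=0$ and $p_2=-q$. For $\varepsilon=0$, the signal $q$ is the response to $\varphi(y)$ of the filter
\[
T_\lambda(z)=\frac{\lambda}{(z+\lambda)(1+\lambda z)^{2l-2}} .
\]

Substitute $x=u+u^2/2$ with $u>-1$. Then $\kappa=u/(1+u)$ and $\mathcal H=(u^2+y^2)/2$. The unperturbed orbit of amplitude $a\in(0,0.6)$ is
\[
u=a\cos\theta,\qquad y=a\sin\theta,\qquad dt=(1+u)\,d\theta ,
\]
and its period is $2\pi$. Since $\dot x=-y$,
\[
M=-\oint yq\,dt=-\oint x\dot q\,dt .
\]

The multipliers $ijT_\lambda(ij)/\lambda$, $j\in\mathbb Z$, have modulus at most $1$. They vanish for $j=0$, and tend to $1$ as $\lambda\to0$ for $j\ne0$. By Parseval's identity, $M/\lambda$ therefore converges locally in $\mathscr C^1$, as a function of $a$, to
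\[
M_0(a)=-\oint x\,\big(\varphi(y)-\bar\varphi\big)\,dt ,
\]
where $\bar\varphi$ is the time average of $\varphi(y)$.

Now $x(1+u)=u+\frac32u^2+\frac12u^3$. Odd powers of $u$, multiplied by functions of $y$, integrate to zero in $\theta$. In particular, $\bar\varphi$ is also the average of $\varphi(y)$ over $\theta$. It follows that
\begin{align*}
M_0(a)&=-\frac{3a^2}4\int_0^{2\pi}\cos2\theta\;\varphi(a\sin\theta)\,d\theta\\
&=\frac{3\pi}{32}\,a^4(1-4a^2).
\end{align*}
This has a simple zero at $a=1/2$. So $M$ has a simple zero nearby for small $\lambda$, and Lemma \ref{l.avg} gives the required orbit for small $\varepsilon$. Near that orbit all fluxes are nondecreasing, and they are so on a box containing it.

\emph{Step 4: Type II.} Let every binding or release flux on the path be $\gamma$ times its source or its complex. Take
\[
\Phi(k,P)=k+\varepsilon\big(\chi(k)+d\big)P ,
\]
with a smooth $\chi\ge0$ and a constant $d>0$ to be chosen. On any bounded box, $\Phi$ is increasing in both variables for small $\varepsilon$.

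In \eqref{e.red}, $P$ and the entries of $w$ form a ring of $N=2l\ge4$ compartments with equal rates $\gamma$. The flux $\dot y$ enters the ring at $P$. Put $\zeta=e^{2\pi i/N}$. After $P$ is eliminated, the equation for $w$ has the matrix $A$ with eigenvalues $\gamma(\zeta^j-1)$, $1\le j<N$, which is Hurwitz. So \eqref{e.red} has the form \eqref{e.osc}, with
\begin{equation}\label{e.M2}
M(h)=-\oint\chi(y)P\,dy-d\oint P\,dy .
\end{equation}

The transfer function from $y$ to $P$ is
\[
T(z)=\frac zN\sum_{j=0}^{N-1}\frac1{z+\gamma(1-\zeta^j)} .
\]
Define
\[
\mu(\omega)=\frac{\im T(i\omega)}{\omega}=\frac1N\sum_{j=1}^{N-1}\re\frac1{i\omega+\gamma(1-\zeta^j)} .
\]
Every term is positive. By Parseval's identity, $\oint P\,dy>0$ on every unperturbed orbit.

We have $(1-\zeta^j)^{-1}=\frac12(1+i\cot\frac{\pi j}N)$ and $\sum_{j=1}^{N-1}\cot^2\frac{\pi j}N=\frac13(N-1)(N-2)$. These give $\sum_{j=1}^{N-1}(1-\zeta^j)^{-3}=-\frac18(N-1)(N-3)$. Hence, for fixed $\omega$ and large $\gamma$,
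\[
\mu(\omega)=\mu(0)+\frac{(N-1)(N-3)}{8N\gamma^3}\,\omega^2+O(\gamma^{-5}).
\]
Fix $\gamma$ so large that $\mu(3)>\mu(1)$. Then fix $c$ with $\mu(1)/\mu(3)<9c<1$.

Define $\kappa$ on $\mathbb R$ by
\[
\kappa\big((1-c)s+\tfrac{4c}3s^3\big)=(1-9c)s+12cs^3,\qquad s\in\mathbb R .
\]
It is smooth and odd, and $\kappa'>0$. From $\sin3t=3\sin t-4\sin^3t$ one checks that
\[
x=-\sin t+\tfrac c3\sin3t,\qquad y=\cos t-c\cos3t
\]
solves $\dot x=-y$, $\dot y=\kappa(x)$. Let $h_0$ be its energy. On this orbit $y$ is even in $t$, and $\dot y<0$ for $0<t<\pi$. Moreover,
\[
P(t)-P(-t)=2\big(-\mu(1)\sin t+3c\,\mu(3)\sin3t\big).
\]
By the choice of $c$, this is positive on some interval $(0,t_0)$, which we take so short that $y(t_0)>0$. Choose $\chi\not\equiv0$ with support in $(y(t_0),y(0))$. At level $h_0$ we then have
\[
\oint\chi(y)P\,dy=\int_0^\pi\chi(y)\big(P(t)-P(-t)\big)\dot y\,dt<0 .
\]

The smooth function
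\[
Q(h)=-\oint\chi(y)P\,dy\Big/\oint P\,dy
\]
is thus positive at $h_0$. It vanishes for small $h$, since small orbits miss the support of $\chi$. Apply the mean value theorem between $h_0$ and the last zero of $Q$ before it. This gives $h_1$ with $Q(h_1)>0$ and $Q'(h_1)>0$. With $d=Q(h_1)$, the function \eqref{e.M2} has a simple zero at $h_1$, and Lemma \ref{l.avg} applies. \done

\paragraph*{Proof of Theorem \ref{t.global}}
Necessity follows from Propositions \ref{p.unstable} and \ref{p.periodic}.

For sufficiency, the network splits into independent subnetworks, one for each component. Each is an isolated toggle or has only dedicated enzymes. Fix one of them, an admissible kinetics, and a proper class. The total of each enzyme and its complexes is conserved and positive. So is the total of the substrates and complexes.

\emph{Positivity.} We use the siphon argument of \cite{angeli07}. By A1 and A2, each species is consumed at a rate at most a constant times its concentration. So if it is absent at a time $t>0$, every reaction that produces it has rate zero at that time, and hence has an absent reactant.

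An absent enzyme would force all its complexes to be absent, which is impossible. Hence an absent complex $C_e$ forces $S_e$ to be absent. An absent substrate forces the complexes of all conversions entering it to be absent. By strong connectivity the whole component would then be absent, which is also impossible. Thus every solution is positive for $t>0$. The class is compact and convex, so it contains an equilibrium $x^*$ by Brouwer's theorem, and $x^*\gg0$.

\emph{Dedicated enzymes.} Eliminate each $E_e$ using the conservation of $E_e+C_e$, and let $u$ be the vector of substrates and complexes. The net binding flux of $e$ is nondecreasing in $S_e$ and nonincreasing in $C_e$. Its release flux is nondecreasing in $C_e$. So the Jacobian $J(u)$ is Metzler with zero column sums. At positive states, its entries along $S_e\to C_e\to P_e$ are positive.

The difference $v=u-u^*$ satisfies $\mathbf 1^Tv=0$ and
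\[
\dot v=\Big(\int_0^1J(u^*+sv)\,ds\Big)v .
\]
The matrix in brackets is bounded, Metzler, and has zero column sums. Its entries along $S_e\to C_e\to P_e$ are bounded below by a positive constant, because the points with $s\le1/2$ stay in a compact set of positive states. These entries form a strongly connected graph. The transition matrices over unit time are therefore column stochastic, with all entries bounded below by a positive constant. It follows that $\|v\|_1$ is nonincreasing and decays exponentially.

\emph{The isolated toggle.} At an equilibrium of \eqref{e.toggle}, the two release rates and the two net binding rates have a common value. That value determines $C$ and $D$, then $K$, and then $S$ and $P$. A larger value gives larger $C$ and $D$, smaller $K$, and hence larger $S$ and $P$. Since $S+P+C+D$ is fixed, the equilibrium is unique.

We use the following case of \cite[Theorem 3.5]{li96}. Suppose that a $\mathscr C^1$ system on a simply connected open set has a compact absorbing set and a unique equilibrium. Suppose also that the second additive compound $J^{[2]}$ of its Jacobian has negative logarithmic norm everywhere, for a fixed norm. Then the equilibrium is globally asymptotically stable.

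The relative interior of the class is convex and three-dimensional. The image of the class under the time-one map is a compact absorbing subset of it. In dimension three, $J^{[2]}$ is similar to $(\operatorname{tr}J)\mathrm{Id}-J^T$, acting on linear forms $\omega$ on $\im\Gamma$. Let $\gamma_j$ be the columns of $\Gamma$. Put $\omega_j=\omega(\gamma_j)$, and use the norm $\max_j|\omega_j|$.

Every reactant $i$ of a reaction $j$ has $\Gamma_{ij}=-1$. So the equation $\dot\omega=((\operatorname{tr}J)\mathrm{Id}-J^T)\omega$ reads
\[
\dot\omega_l=-\sum_{i,j}\frac{\partial R_j}{\partial x_i}\,\big(\omega_l+\Gamma_{il}\,\omega_j\big).
\]
All entries of $\Gamma$ lie in $\{0,\pm1\}$. If $|\omega_l|$ is maximal, no term of the sum increases it. One of the two complexes, say species $i$, does not occur in reaction $l$. If $j$ is its release reaction, the corresponding term is $-\frac{\partial R_j}{\partial x_i}\omega_l$. The logarithmic norm is therefore negative at positive states, and the cited theorem applies. \done

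\paragraph*{Proof of Theorem \ref{t.pwlr}}
Suppose that all enzymes are dedicated. In the notation of the previous proof, $\ddot u=J(u)\dot u$, where $J$ is Metzler with zero column sums. Hence $\|\dot u\|_1$ is nonincreasing, as in \cite{maeda78}. It is a convex piecewise linear function of $R$. Its kernel is $\ker\Gamma$, since the row of $E_e$ in $\Gamma$ is minus the row of $C_e$.

Conversely, let $K$ catalyze $e:S\to P$ and take part in another binding reaction. Let $\mathbf r$ be the unit vector of that reaction. Then $\Gamma\mathbf r$ has entry $-1$ at $K$ and entry $0$ at $C=C_e$.

Let $\Lambda_0$ be the linear weak kinetics $a_e=K$, $b_e=C$, and consider $e^{t\Gamma\Lambda_0}\Gamma\mathbf r$. If $K\ne P$, its entries satisfy $\dot K=C-K=-\dot C$, so $K\to-1/2$. If $K=P$, they satisfy $\dot K=2C-K$ and $\dot C=K-C$, so $K\to-\infty$. In both cases $\dot S=-K$, so the solution is unbounded.

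Suppose now that a PWLR Lyapunov function exists. By homogeneity there are constants $0<c_1\le c_2$, independent of the kinetics, with $c_1|\dot x|\le V(x)\le c_2|\dot x|$. Put $\Lambda_\eta=\Lambda_0+\eta\Lambda_1$. Apply Lemma \ref{l.real} to the strict kinetics $\Lambda_\eta\xi+\mathbf r$ and to its solution from $\xi(0)=0$ on an interval $[0,t]$. The velocity of this solution is $e^{t\Gamma\Lambda_\eta}\Gamma\mathbf r$, so
\[
|e^{t\Gamma\Lambda_\eta}\Gamma\mathbf r|\le(c_2/c_1)\,|\Gamma\mathbf r| .
\]
Letting $\eta\to0$ and then $t\to\infty$ gives a contradiction. \done

\paragraph*{Proof of Corollaries \ref{c.converse} and \ref{c.sub}}
The first follows from Theorems \ref{t.global} and \ref{t.pwlr}. For the second, take the weak kinetics built for the enzymatic network in Proposition \ref{p.unstable} or \ref{p.periodic}, and extend it by zero on the deleted reactions. The result is a weak kinetics for the original network that does not depend on the erased species. The equations of the retained species are unchanged. So the unstable eigenvalue, or the hypothesis of Lemma \ref{l.lift}, is preserved. \done

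\paragraph*{Proof of Theorem \ref{t.local}}
\emph{Necessity.} We keep the terminology of the proof of Proposition \ref{p.unstable}. That proposition gives L1. Since there are no toggles, it also shows that each enzyme catalyzes at most one conversion in each component.

Let $K$ catalyze $e:S\to P$, and also $g$ in another component. In the three cases below, $K$ is the only sensed enzyme.

Suppose first that another conversion leaves $S$. Then $S$ lies on a simple cycle that avoids $e$. Attach a cycle load to $S$, and make $g$ inertial with $G=0$. Make $e$ absorbing with $a_e=p(K+S)$. As $p\to\infty$ we get $S=-K$, and $e$ draws $(z+\sigma Y_1)K$ from $K$. Letting $\sigma\to\infty$ gives \eqref{e.spring} with $Y=Y_1$.

Suppose next that there is a simple path from $P$ to $S$ of length $l\ge2$. Open its conversions and make them slow. Make $e$ inertial, and make $g$ absorbing with $a_g=\sigma K$. Then $Y=1$ and $1-G=1-(z+1)^{-2l}$, which has the form $Y_1$.

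Suppose finally that there is no such path, but that some conversion leads from $P$ to a vertex other than $S$. Then $P$ lies on a simple cycle that avoids $S$, and there is a conversion $f:P\to S$. Treat $e$ and $g$ as in the previous case. Attach a cycle load with gain $\sigma'$ to $P$, and make $f$ fast with $a_f=\sigma'P$. As $\sigma'\to\infty$ we get $G=1/(1+Y_1)$, so $1-G=Y_3$.

Each case gives an unstable eigenvalue. If none of them occurs, then $e$ satisfies L2.

Under L2, a component with two shared enzymes consists of two opposite conversions. Suppose that the sharing graph has a cycle $K_1,\dots,K_N$, with $N\ge2$ and indices taken modulo $N$. In the component that joins $K_j$ and $K_{j+1}$, make the conversion of $K_j$ fast with binding flux $pK_j$. Open the conversion of $K_{j+1}$ and make it absorbing. Then $z(z+1)K_{j+1}=-pK_j$. These equations have a nonzero solution when $z(z+1)=-pe^{2\pi i/N}$. For large $p$ this has a root with $\re z>0$, which proves L3.

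\emph{Sufficiency.} A component with only dedicated enzymes is an independent subnetwork. Its Jacobian is Metzler and irreducible, with zero column sums. It is therefore Hurwitz on the subspace $\mathbf 1^Tv=0$.

For the other components, fix $z$ with $\re z\ge0$ and, without loss of generality, $\im z\ge0$. Take a vector in the complexification of $\im\Gamma$ that satisfies the eigenvalue equations for $z$. We show that it vanishes.

Choose a root in each tree of the sharing graph. In each component, let $e:S\to P$ be the conversion whose enzyme $K$ is the shared enzyme nearest to the root. By L2, the other conversions $g$ go from $P$ to $S$. Either all of their enzymes are dedicated, or there is just one such conversion. We claim that $C_e=\Theta_eK$ with $\re\Theta_e>0$, and that all variables of the component, including its other enzymes, are multiples of $K$. The proof is by induction from the leaves.

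The conservation law of $E_g$ and the induction hypothesis give $E_g=-\Xi_gC_g$, where $\Xi_g=(1+\sum\Theta_f)^{-1}$ and $f$ ranges over the other conversions of $E_g$. So $\re\Xi_g>0$. The equation of the complex is
\[
(z+\beta_g+r_g)C_g=p_gE_g+q_gP ,
\]
where $p_g,q_g,\beta_g>0$ and $r_g\ge0$ are derivatives of the binding, release and unbinding rates. Thus
\[
C_g=d_gP,\qquad d_g=\frac{q_g}{z+\beta_g+r_g+p_g\Xi_g},\qquad \re d_g>0 .
\]

Put $U=P+\sum_gC_g$. Then $\sum_g\beta_gC_g=BU$, where
\[
B=\sum_g\beta_gd_g\Big/\Big(1+\sum_gd_g\Big).
\]
We have $\re B>0$. Indeed, if there is only one $g$, then $B=\beta_g/(1+1/d_g)$. Otherwise every $\Xi_g$ equals $1$, and both the numerator and the denominator have arguments in $(-\pi/2,0]$.

The balance of $U$ is $zU=\beta_eC_e-BU$, and conservation gives $S=-C_e-U$. The equation of $C_e$ then becomes
\[
p_eK=\Big(z+\beta_e+r_e+q_e+\frac{q_e\beta_e}{z+B}\Big)C_e .
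\]
The bracket has positive real part, which proves the claim.

At a root $K$, conservation gives $(1+\sum_e\Theta_e)K=0$. Hence $K=0$, and the whole vector vanishes. \done

\end{document}
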